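\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{class}{Classification of Simple Modules}
\newtheorem*{quiv}{Theorem on Quiver Structure}
\newtheorem*{loccoh}{Theorem on Local Cohomology}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
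\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\IC}{IC}
\numberwithin{equation}{section}

\title[Equivariant $\D$-modules on $\bigwedge^3\C^6$]{Equivariant $\D$-modules on $\bigwedge^3\C^6$ via a slice and a small resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of L\H{o}rincz and Perlman on $\GL_6$-equivariant $\D$-modules on $\bigwedge^3\C^6$: the classification of the simple modules, the description of the category by a quiver with relations, and the computation of local cohomology with support in each orbit closure. The first two are deduced from the radial part of the Laplacian on a five-dimensional slice. The third is reduced, by a small resolution, to computing three powers of the hyperplane class of a $\PP^2$-bundle. The Bernstein--Sato polynomial of the quartic invariant and the Lyubeznik numbers of the orbit closures come out as by-products.
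\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V=\C^6$ have basis $e_1,\dots,e_6$, and abbreviate $e_i\wedge e_j\wedge e_k$ to $e_{ijk}$. It is classical that $G=\GL(V)$ has five orbits on $X=\bw^3V$ (see \cite[Section 5]{SK} and \cite[Section 10.4]{Igusa}):
\begin{itemize}
\item $O_0=\{0\}$;
\item $O_1$, of dimension $10$, through $T_1=e_{123}$;
\item $O_2$, of dimension $15$, through $T_2=e_{123}+e_{145}$;
\item $O_3$, of dimension $19$, through $T_3=e_{234}+e_{315}+e_{126}$;
\item $O_4$, of dimension $20$, through $T_4=e_{123}+e_{456}$.
\end{itemize}
The closure of $O_k$ is $Z_k=O_0\cup\dots\cup O_k$. The hypersurface $Z_3$ is cut out by a quartic $f$ with $f(gT)=\det(g)^2f(T)$, which we take to have real coefficients. We write $S=\C[X]$, we let $\D$ be the Weyl algebra of $X$, and we let $\A=\operatorname{mod}_G(\D_X)$ be the category of equivariant coherent $\D$-modules. The following three theorems are due to L\H{o}rincz and Perlman \cite{LP}.

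\begin{class}
The category $\A$ has six simple objects. Two of them, $S$ and $B_4$, have support $X$. The others are $D_3,D_2,D_1$ and $D_0=E$, where $D_k$ is attached to the trivial local system on $O_k$. Each of the six is isomorphic to its holonomic dual, and the Fourier transform acts by
\[
\F(S)\cong E,\quad \F(E)\cong S,\quad \F(B_4)\cong D_1,\quad \F(D_1)\cong B_4,\quad \F(D_2)\cong D_2,\quad \F(D_3)\cong D_3.
\]
\end{class}

\begin{quiv}
Let $Q$ be the quiver
\[
S\;\rightleftarrows\; D_3\;\rightleftarrows\; E\qquad\qquad B_4\;\rightleftarrows\; D_2\;\rightleftarrows\; D_1,
\]
and let $I$ be the ideal generated by its eight cycles of length two. Then $\A$ is equivalent to the category $\rep(Q,I)$ of finite-dimensional representations.
\end{quiv}

\begin{loccoh}
For $0\le k\le 3$, the modules $H^i_{Z_k}(S)$ vanish except in the cases below, and the two exact sequences do not split.
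\begin{itemize}
\item[(0)] $H^{20}_{Z_0}(S)\cong E$.
\item[(1)] $H^{10}_{Z_1}(S)\cong D_1$ and $H^{13}_{Z_1}(S)\cong H^{15}_{Z_1}(S)\cong E$.
\item[(2)] $0\to D_2\to H^5_{Z_2}(S)\to D_1\to 0$, \ $H^7_{Z_2}(S)\cong D_1$, \ $H^{10}_{Z_2}(S)\cong E$.
\item[(3)] $0\to D_3\to H^1_{Z_3}(S)\to E\to 0$.
\end{itemize}
\end{loccoh}

In \cite{LP}, the first two theorems rest on the $b$-function of $f$, which Kimura computed by microlocal calculus \cite{Kimura}, together with characteristic varieties and projective duality. The hardest statement is part (2) of the third theorem. Its proof there uses the explicit form of the simple modules, the rational singularities of $Z_3$, and a direct limit of cohomology groups of non-semisimple bundles on $\Gr(3,6)$, in which several connecting maps have to be identified. L\H{o}rincz and Weyman \cite{LWe} extended the results to the subexceptional series, again by means of the $b$-function and the Borel--Weil--Bott theorem.

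We prove all three theorems without these tools. For the first two, we restrict to a slice transversal to $O_2$, on which $f$ becomes a nondegenerate quadratic form $q$ in five variables. On rotation-invariant sections, the Laplacian and the Euler operator satisfy $q\Delta=\theta(\theta+3)$. This identity gives both the composition factors that we need and the relations of the quiver. For the third theorem, we resolve $Z_2$ rather than $Z_3$. The resolution is small, and over $O_1$ it is a $\PP^2$-bundle whose hyperplane class satisfies $h^3+c_2h+c_3=0$. Part (2) follows by computing $h^3,h^4,h^5$, and this argument does not use the first two theorems. The character formulas, the characteristic cycles and the local cohomology of the remaining simple modules, also found in \cite{LP}, are neither needed nor treated here.

Several ideas are borrowed. Reading off the arrows of a quiver from injective hulls, duality and the Fourier transform is the method of \cite{LRW,LWa,LP}. Describing $\D$-modules by invariant operators acting on invariant sections appears in the work of Nang \cite{Nang}. The resolution of $Z_2$ is the standard one \cite[Section 7.3]{Weyman}; in \cite{LP} it plays only an auxiliary role. The topological computation of local cohomology for cones over smooth varieties, which covers part (1), is due to Garc\'ia L\'opez--Sabbah \cite{GS} and Switala \cite{Switala}. Closest to our proof of part (2) is the work of Chen, Dirks, Olano and Raychaudhury \cite{CDOR}, who obtain the local cohomology of secant varieties from the constant sheaf and a resolution. Their resolution is an isomorphism away from a smooth subvariety, whereas we must also deal with the vertex of $Z_1$.

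Section \ref{sec:prelim} collects standard facts. The first two theorems are proved in Section \ref{sec:cat}, and the third in Section \ref{sec:loccoh}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant $\D$-modules}\label{subsec:dmod}

We use the following consequences of the finiteness of the number of orbits \cite[Section 11.6]{HTT}. Objects of $\A$ are regular holonomic. Equivariant local systems on an orbit are representations of the component group of a stabilizer, and so form a semisimple category. The simple objects of $\A$ are the minimal extensions of the irreducible ones, and holonomic duality $\mathbb D$ dualizes the local system. Finally, $\A$ is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra (\cite[Theorem 4.3]{Vilonen}, \cite[Theorem 3.4]{LWa}).

Let $L$ be a simple object with support $Z_k$, let $j:X\setminus Z_{k-1}\to X$ be the inclusion (where $Z_{-1}=\emptyset$), and put $J(L)=j_*j^*L$. The next lemma is well known, cf.\ \cite[Lemma 3.11]{LWa}.

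\begin{lemma}\label{lem:hull}
The module $J(L)$ is the injective hull of $L$ among the objects of $\A$ supported in $Z_k$, and $J(L)/L$ is supported in $Z_{k-1}$. For $1\le k\le3$ we have $J(D_k)=H^c_{Z_k}(S)$, where $c=\operatorname{codim}Z_k$.
\end{lemma}

\begin{proof}
If $M$ is supported in $Z_k$, then $j^*M$ comes from an equivariant local system on $O_k$. Hence $\Hom(M,J(L))=\Hom(j^*M,j^*L)$ is exact in $M$. It has dimension one for $M=L$ and vanishes for the other simple $M$, which proves the first sentence. For the second, use the exact sequence
\[
H^c_{Z_{k-1}}(S)\to H^c_{Z_k}(S)\to j_*j^*D_k\to H^{c+1}_{Z_{k-1}}(S),
\]
whose outer terms vanish because $\operatorname{codim}Z_{k-1}\ge c+2$.
\end{proof}

For $M\in\A$ and $k\in\Z$, let $M_k$ be the space of $\SL(V)$-invariant sections on which the Euler operator acts by $2k$. We call these the semi-invariants of weight $k$; for example, $f\in S_2$. The functor $M\mapsto M_k$ is exact, since $G$ is reductive.

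The Fourier transform $\F(M)$ is the space $M$ with $x_{ijk}$ acting as $\partial_{ijk}$ and $\partial_{ijk}$ acting as $-x_{ijk}$. It is an autoequivalence of $\A$ with $\F^2(M)\cong M$ \cite[Section 4.3]{LWa}. From the definition we get $\F(S)\cong E$ and
\begin{equation}\label{eq:fourier}
\F(M)_k=M_{-10-k}.
\end{equation}
We also need its behavior on subbundles (\cite{Brylinski}, \cite[Section 3.7]{KS}). Let $P$ be a smooth projective variety, let $Y\subset P\times X$ be a subbundle with annihilator $Y^\perp\subset P\times X^*$, and let $\pi,\pi'$ be their projections to $X,X^*$. Identifying $X^*$ with $X$ by means of the basis, we have
\begin{equation}\label{eq:subbundle}
\F(\pi_+\OO_Y)\cong\pi'_+\OO_{Y^\perp}.
\end{equation}

\subsection{Perverse sheaves and a small resolution}\label{subsec:perv}

The shifted solution functor $\Sol=R\mathcal Hom_{\D}(-,\OO_X^{\rm an})[20]$ is an exact anti-equivalence from regular holonomic modules to perverse sheaves \cite[Chapter 7]{HTT}. It sends $D_k$ to the intersection complex $\IC_k$ of $Z_k$, and in particular $E$ to the skyscraper sheaf $\C_0$. It turns local cohomology along a closed subvariety $Z$ into restriction to $Z$. Thus, with $\pH$ denoting perverse cohomology,
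\begin{equation}\label{eq:RH}
\Sol H^i_Z(S)\cong\pH^{20-i}(\C_Z).
\end{equation}

Write $\ctr$ for contraction, and consider
\[
Y=\{([\phi],T)\in\PP(V^*)\times X\mid \phi\ctr T=0\},\qquad \pi:Y\to X.
\]
This is a vector bundle over $\PP(V^*)=\PP^5$ with fibers $\bw^3\ker\phi$, so it is smooth of dimension $15$. The fibers of $\pi$ over $0,T_1,T_2$ are $\PP^5$, $\PP^2$ and a point. Hence $\pi$ is a resolution of $Z_2$. It is small, because $2\cdot5<15$ and $10+2\cdot2<15$. By \cite[Section 6.2]{GM},
\begin{equation}\label{eq:small}
R\pi_*\C_Y\cong\IC_2[-15],\qquad\text{that is,}\qquad \pi_+\OO_Y\cong D_2.
\end{equation}

\section{The category of equivariant coherent $\D$-modules}\label{sec:cat}

\subsection{Component groups of orbits}

The stabilizers are known \cite[Section 10.4]{Igusa}, but what we need can be checked directly.

\begin{lemma}\label{lem:stab}
The stabilizers of $T_1,T_2,T_3$ are connected, and that of $T_4$ has two components.
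\end{lemma}

\begin{proof}
Put $A=\langle e_1,e_2,e_3\rangle$ and $A'=\langle e_4,e_5,e_6\rangle$. The stabilizer of $T_1$ is $(\SL(A)\times\GL(A'))\ltimes\Hom(A',A)$. The orbit $O_2$ is simply connected, being the complement of a closed subset of codimension $3$ in $Y$.

For the other two orbits let $\Sigma(T)=\{\phi\in V^*\mid(\phi\ctr T)\wedge(\phi\ctr T)=0\}$. We have $\Sigma(T_4)=A^\perp\cup A'^\perp$. So the stabilizer of $T_4$ permutes $A$ and $A'$, and equals $(\SL_3\times\SL_3)\rtimes\Z/2\Z$.

Next, $\Sigma(T_3)=A^\perp$. Indeed, $\phi\ctr T_3$ lies in $\bw^2A\oplus(A\otimes A')$, and its second component is zero if $\phi|_A=0$ and has rank two otherwise. So the stabilizer of $T_3$ lies in $(\GL(A)\times\GL(A'))\ltimes\Hom(A',A)$. Since $T_3$ is an isomorphism $A'^*\to\bw^2A$, its stabilizer in the Levi factor is a copy of $\GL(A)$. An element $u\in\Hom(A',A)$ sends $T_3$ to $T_3+\operatorname{tr}(u)e_{123}$. The full stabilizer is therefore $\GL_3\ltimes\C^8$.
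\end{proof}

It follows that there are exactly six simple objects, with the supports stated in the Introduction, and that $\mathbb D$ fixes each of them. The two irreducible local systems on $O_4$ are generated by $1$ and $\sqrt f$, so
\[
J_0:=J(S)=S_f,\qquad J_1:=J(B_4)=S_f\cdot\sqrt f.
\]
As $O_4$ is dense, the semi-invariants of these modules are
\begin{equation}\label{eq:semi}
(J_\ep)_k=\C\cdot f^{k/2}\ \text{ if }k\equiv\ep \!\!\pmod 2,\qquad (J_\ep)_k=0\ \text{ otherwise}.
\end{equation}

\subsection{Restriction to a slice}

Let $U=\langle e_2,e_3,e_4,e_5\rangle$ and $\omega=e_2\wedge e_3+e_4\wedge e_5$, so that $T_2=e_1\wedge\omega$. Put
\[
N=\{\eta\in\bw^2U\mid\omega\wedge\eta=0\},\qquad \iota:N\to X,\quad\iota(\eta)=e_1\wedge\omega+e_6\wedge\eta.
\]
The map $\iota$ is equivariant for $\Sp(U)\times\C^*\subset G$, where $\Sp(U)$ fixes $\omega$ and $\C^*$ scales $e_6$. The space $N$ has dimension five. The group $\Sp(U)$ acts on it through the double cover $\Sp_4\to\SO_5$, and $\C^*$ acts by scalars.

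\begin{lemma}\label{lem:slice}
The map $a:G\times N\to X$, $a(g,\eta)=g\cdot\iota(\eta)$, is smooth. We have $\iota^{-1}(Z_1)=\emptyset$ and $\iota^{-1}(Z_2)=\{0\}$, and $q=f\circ\iota$ is a nondegenerate $\Sp(U)$-invariant quadratic form.
\end{lemma}

\begin{proof}
The tangent space to $O_2$ at $T_2$ contains $e_1\wedge\bw^2V+V\wedge\omega$, which is a complement to $e_6\wedge N$. So $a$ is smooth at $(1,0)$. By equivariance its smooth locus is $G\times N'$ for an open $\C^*$-stable set $N'$. Since $0\in N'$, we get $N'=N$. The closed cone $\iota^{-1}(Z_1)$ does not contain $0$, so it is empty. The closed cone $\iota^{-1}(Z_2)$ has codimension five, so it is $\{0\}$. Finally, $q$ is nonzero because $a$ is dominant. The rule $f(gT)=\det(g)^2f(T)$ shows that $q$ is $\Sp(U)$-invariant of degree two, and it is nondegenerate because $N$ is irreducible.
\end{proof}

Choose coordinates on $N$ with $q=\sum y_i^2$, and put $\Delta=\sum\partial_i^2$ and $\theta=\sum y_i\partial_i$. For $M\in\A$, the pullback $\iota^*M$ is a $\D_N$-module, equivariant for $\Sp(U)\times\C^*$. We define
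\[
\Phi(M)=(\iota^*M)^{\Sp(U)}=\bigoplus_{k\in\Z}\Phi_k(M),
\]
where $\theta$ acts on $\Phi_k(M)$ by $k$. The operators $q$ and $\Delta$ act on $\Phi(M)$ with degrees $2$ and $-2$. A semi-invariant $m\in M_k$ restricts to an element $\bar m\in\Phi_k(M)$.

\begin{lemma}\label{lem:Phi}
\begin{itemize}
\item[(a)] The functors $\Phi_k$ are exact and vanish on $D_1$ and $E$.
\item[(b)] On $\Phi(M)$ we have $q\Delta=\theta(\theta+3)$ and $\Delta q=(\theta+2)(\theta+5)$.
\item[(c)] If $m\in M_k$ generates $M$, then $\Phi(M)=\C[q]\bar m+\C[\Delta]\bar m$.
\end{itemize}
\end{lemma}

\begin{proof}
Equivariance gives $a^*M\cong\OO_G\boxtimes\iota^*M$. Since $a$ is flat, $\iota^*$ is exact, and (a) follows from Lemma \ref{lem:slice}. Part (b) follows from the identities
\[
q\Delta-\theta(\theta+3)=\sum_{i<j}(y_i\partial_j-y_j\partial_i)^2,\qquad[\Delta,q]=4\theta+10,
\]
because rotations annihilate invariant sections.

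For (c), smoothness of $a$ implies that $a^*m$ generates the $\D_{G\times N}$-module $a^*M$. As $a^*m$ is a character of $G$ times $\bar m$, we get $\iota^*M=\D_N\bar m$. Averaging gives $\Phi(M)=\D_N^{\SO(N)}\bar m$. The algebra $\D_N^{\SO(N)}$ is generated by $q,\Delta,\theta$, by the first fundamental theorem of invariant theory for two vectors, applied to symbols. By (b), these three operators preserve $\C[q]\bar m+\C[\Delta]\bar m$.
\end{proof}

\begin{lemma}\label{lem:table}
The space $\Phi_k(L)$ is one-dimensional for the values of $k$ in the table, and zero for all other $k$.
\[
\begin{array}{c|c|c|c|c}
L&S&D_3&B_4&D_2\\\hline
k&0,2,4,\dots&-2,-4,-6,\dots&-3,-1,1,\dots&-5,-7,-9,\dots
\end{array}
\]
Apart from copies of $D_1$ and $E$, the composition factors of $J_0$ are $S,D_3$ and those of $J_1$ are $B_4,D_2$, each occurring once.
\end{lemma}

\begin{proof}
The space $\Phi(J_\ep)$ has basis $q^{k/2}$ with $k\equiv\ep\pmod 2$, and $\Phi(S)=\C[q]$. Away from $Z_1$, the module $D_2$ is the local cohomology of $S$ along $O_2$. By flat base change along $a$, we get $\iota^*D_2=H^5_{\{0\}}(\C[N])=\C[\partial_1,\dots,\partial_5]\delta$, where $\delta$ is invariant of degree $-5$. Hence $\Phi(D_2)=\C[\Delta]\delta$.

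By Lemma \ref{lem:hull}, $J_0/S=J(D_3)$ contains $D_3$ once, and its other factors are among $D_2,D_1,E$. The parity of degrees excludes $D_2$. So $\Phi(D_3)\cong\Phi(J_0/S)$, as claimed.

Parity now excludes $D_3$ from $J_1$, so the factors of $J_1/B_4$ are among $D_2,D_1,E$. Since $\Delta q^{-3/2}=0$, Lemma \ref{lem:Phi}(c) gives $\Phi_{-5}(\D f^{-3/2})=0$. The socle $B_4$ of $J_1$ is contained in $\D f^{-3/2}$, so $\Phi_{-5}(B_4)=0$. As $\dim\Phi_{-5}(J_1)=1$, the factor $D_2$ occurs in $J_1$ exactly once. This determines $\Phi(B_4)$.
\end{proof}

\subsection{The Fourier transform and the quiver}

The next proposition completes the proof of the Classification of Simple Modules.

\begin{prop}\label{prop:uniserial}
We have $\F(D_2)\cong D_2$, $\F(B_4)\cong D_1$ and $\F(D_3)\cong D_3$. The modules $J_0$ and $J_1$ are uniserial. Starting from the socle, their composition factors are $S,D_3,E$ and $B_4,D_2,D_1$, respectively.
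\end{prop}

\begin{proof}
The annihilator of $\bw^3\ker\phi$ is $\phi\wedge\bw^2V^*$. So the image of $Y^\perp$ contains $O_2$ and has dimension at most $15$, hence equals $Z_2$. By \eqref{eq:subbundle} and \eqref{eq:small}, the simple module $\F(D_2)$ has support $Z_2$, so it is $D_2$.

Let $L$ be any simple quotient of $J_\ep$. The module $J_\ep$ is Noetherian and is the increasing union of its submodules $\D f^{k/2}$. Therefore
\begin{equation}\label{eq:top}
f^{k/2}\text{ has nonzero image in }L\text{ for all }k\ll0\text{ with }k\equiv\ep\!\!\pmod2.
\end{equation}
By semi-invariance, $f(\partial)f^{s+1}=b(s)f^s$ for a polynomial $b$ of degree at most four. It is nonzero, since $b(0)=f(\partial)f>0$, and so has finitely many roots. By \eqref{eq:top}, $f(\partial)$ is not locally nilpotent on $L$. Equivalently, $f$ is not locally nilpotent on $\F(L)$, so $\F(L)$ is $S$ or $B_4$. Comparing the parity of weights by \eqref{eq:fourier} and \eqref{eq:semi}, we find
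\[
L\cong\F(S)\cong E\ \text{ if }\ep=0,\qquad L\cong\F(B_4)\ \text{ if }\ep=1.
\]
By Lemma \ref{lem:table}, $J_1$ is not simple. So its simple quotient $\F(B_4)$ is a factor of $J_1/B_4$, that is, one of $D_2,D_1,E$. Since $\F(D_2)\cong D_2$ and $\F(E)\cong S$, it must be $D_1$. The one remaining simple module $D_3$ is then fixed by $\F$.

By \eqref{eq:top}, $E$ has semi-invariants of all sufficiently negative even weights, and $D_1$ has semi-invariants of all sufficiently negative odd weights. By \eqref{eq:semi}, $E$ occurs once in $J_0$ and not in $J_1$, while $D_1$ occurs once in $J_1$ and not in $J_0$. With Lemma \ref{lem:table}, we see that each $J_\ep$ has length three, a simple socle and a simple top. It is therefore uniserial.
\end{proof}

\begin{proof}[Proof of the Theorem on Quiver Structure]
We have $\A\cong\rep(Q',I')$ for a quiver $Q'$ whose vertices are the simple objects, with $\dim\Ext^1_\A(L,L')$ arrows from $L$ to $L'$, and an admissible ideal $I'$ \cite[Chapters II, III]{ASS}.

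\emph{Arrows.} The number $\dim\Ext^1_\A(L,L')$ is symmetric, by duality, and is invariant under $\F$. If the support of $L$ lies in that of $L'$, then by Lemma \ref{lem:hull} it is the multiplicity of $L$ in the socle of $J(L')/L'$. Proposition \ref{prop:uniserial} thus shows that the arrows at $S$ and $B_4$ are those of $Q$. Applying $\F$, the same holds at $E$ and $D_1$. There are no loops by Lemma \ref{lem:hull}, and there are no arrows between $D_2$ and $D_3$ because $J(D_3)/D_3\cong E$. Hence $Q'=Q$.

\emph{Paths.} Let $P_L$ be the projective cover of $L$, and let $\Psi_L=\Hom(P_L,-)$ be the functor giving the vector space at the vertex $L$. The span of the paths from $L$ to $L'$ modulo $I'$ is the space of natural transformations $\Psi_L\to\Psi_{L'}$. Its dimension is the multiplicity $[P_L:L']$, which is symmetric in $L,L'$ by duality and invariant under $\F$. Since $P_S=\mathbb DJ_0$ and $P_{B_4}=\mathbb DJ_1$, Proposition \ref{prop:uniserial} gives
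\begin{equation}\label{eq:paths}
\dim\Hom(\Psi_L,\Psi_{L'})=1\quad\text{for distinct }L,L'\text{ in the same component of }Q.
\end{equation}

\emph{Relations.} Let $(L,L',k)$ be $(S,D_3,0)$ or $(B_4,D_2,-3)$. By Lemmas \ref{lem:Phi} and \ref{lem:table}, the exact functor $\Phi_k$ is one-dimensional on $L$ and zero on the other simple objects. Lifting a nonzero element of $\Phi_k(L)$ to $\Phi_k(P_L)$ gives a natural transformation $\Psi_L\to\Phi_k$. It is bijective on simple objects, hence an isomorphism. In the same way $\Psi_{L'}\cong\Phi_{k-2}$. Consider
\[
\Delta:\Phi_k\to\Phi_{k-2},\qquad q:\Phi_{k-2}\to\Phi_k.
\]
By Lemma \ref{lem:Phi}(b), both composites equal $k(k+3)=0$.

Neither transformation is zero. For $q$, evaluate on $J(L)$, where it is invertible. For $\Delta$, evaluate on $P_L$. As $J(L)/L$ is $f$-torsion, $L$ contains $f^{l/2}$ for some $l\ge k$ of the same parity as $k$. Lift this element to $m\in(P_L)_l$. Then $m$ generates $P_L$. By Lemma \ref{lem:Phi}(c), the space $\Phi_{k-2}(P_L)$, which is nonzero, is spanned by $\Delta^r\bar m$ for some $r\ge1$. So $\Delta$ is nonzero on $\Phi_k(P_L)$.

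By \eqref{eq:paths}, $\Delta$ and $q$ are nonzero multiples of the two arrows between $L$ and $L'$. Hence all composites $\Psi_L\to\Psi_{L'}\to\Psi_L$ and $\Psi_{L'}\to\Psi_L\to\Psi_{L'}$ vanish. Applying $\F$ gives the same for the pairs $(E,D_3)$ and $(D_1,D_2)$. This proves $I\subset I'$. Modulo $I$, there is exactly one path for each ordered pair of vertices in the same component. None of these paths lies in $I'$, by \eqref{eq:paths}. Therefore $I'=I$.
\end{proof}

\begin{remark}
The explicit construction of the simple modules in \cite{LP} follows as well. We saw that $\Phi_{-5}(\D f^{-3/2})=0$. Since $J_1$ is uniserial, this gives $\D f^{-3/2}=B_4$ and $f^{-5/2}\notin B_4$. So the weights of the semi-invariants of $B_4$ are the odd $k\ge-3$. By \eqref{eq:fourier}, those of $D_1$ are the odd $k\le-7$, and those of $E$ are the even $k\le-10$. The composition series are therefore
\[
S\subsetneq\D f^{-1}\subsetneq\D f^{-5}=J_0,\qquad \D f^{-3/2}\subsetneq\D f^{-5/2}\subsetneq\D f^{-7/2}=J_1,
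\]
and $\D f^{-4}=\D f^{-1}$. Each strict inclusion forces a root of $b$. We recover Kimura's formula: up to a constant, $b(s)=(s+1)(s+5/2)(s+7/2)(s+5)$.
\end{remark}

\section{Local cohomology}\label{sec:loccoh}

Part (0) of the Theorem on Local Cohomology is standard. Part (3) follows from Proposition \ref{prop:uniserial}, since the only nonzero local cohomology along the hypersurface $Z_3$ is $H^1_{Z_3}(S)=J_0/S$. For parts (1) and (2), we compute the perverse cohomology of $\C_{Z_1}$ and $\C_{Z_2}$ and apply \eqref{eq:RH}.

From now on $j:X\setminus\{0\}\to X$ is the inclusion, and $\tau$ denotes ordinary truncation. All complexes that occur are constructible for the orbit stratification. In particular they are conic, so their stalk cohomology at $0$ is their global hypercohomology.

\subsection{Support in $Z_1$}

The orbit $O_1$ is a $\C^*$-bundle over the Grassmannian $\Gr=\Gr(3,V)$. Let $\R$ be the bundle on $\Gr$ with fiber $A^\perp\subset V^*$ at $A$. We write $c_1,c_2,c_3$ for its Chern classes, and also for their pullbacks to $O_1$.

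\begin{lemma}\label{lem:O1}
The classes $1,c_2,c_3$, of degrees $0,4,6$, form a basis of $H^{\le10}(O_1,\C)$. In particular, $c_1=c_2^2=c_2c_3=0$ on $O_1$.
\end{lemma}

\begin{proof}
We have $H^*(\Gr)=\C[c_1,c_2,c_3]/(r_4,r_5,r_6)$, where $r_d$ is the component of degree $2d$ of $(1+c_1+c_2+c_3)^{-1}$ \cite[Section 23]{BT}. The Euler class of $O_1\to\Gr$ is $\pm c_1$. Multiplication by it is injective on $H^{\le8}(\Gr)$ by the hard Lefschetz theorem, and $H^9(\Gr)=0$. The Gysin sequence therefore identifies $H^*(O_1)$ with $H^*(\Gr)/(c_1)$ in degrees at most $10$. Modulo $c_1$ we have $r_4=c_2^2$ and $r_5=2c_2c_3$.
\end{proof}

Deligne's formula gives $\IC_1[-10]=\tau_{\le9}Rj_*\C_{O_1}$. The stalk of $Rj_*\C_{O_1}$ at $0$ is $H^*(O_1)$, so by Lemma \ref{lem:O1}
\begin{equation}\label{eq:IC1}
\IC_1[-10]=\tau_{\le m}Rj_*\C_{O_1}\qquad\text{for }6\le m\le10.
\end{equation}

\begin{proof}[Proof of part \textup{(1)}]
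By Lemma \ref{lem:O1}, the cone of $\C_{Z_1}\to\IC_1[-10]$ is $\C_0[-4]\oplus\C_0[-6]$. So $\C_{Z_1}$ has perverse cohomology $\C_0,\C_0,\IC_1$ in degrees $5,7,10$, and none in other degrees. By \eqref{eq:RH}, these give $H^{15}_{Z_1}(S)$, $H^{13}_{Z_1}(S)$ and $H^{10}_{Z_1}(S)$.
\end{proof}

\subsection{Support in $Z_2$}

Let $K=\tau_{\ge1}R\pi_*\C_Y$. The fibers of $\pi$ are connected, so \eqref{eq:small} gives a distinguished triangle
\begin{equation}\label{eq:K}
\C_{Z_2}\to\IC_2[-15]\to K\xrightarrow{+1}.
\end{equation}
Let $h$ be the hyperplane class of $\PP(V^*)$. The complex $K$ is supported on $Z_1$, its cohomology sheaves lie in degrees at most $10$, and its stalk cohomology at $0$ has basis $h,h^2,\dots,h^5$.

\begin{prop}\label{prop:K}
There is a distinguished triangle
\[
K\xrightarrow{\ u\ }\IC_1[-12]\oplus\IC_1[-14]\to\C_0[-8]\xrightarrow{+1}.
\]
\end{prop}

\begin{proof}
The map $Y_1=\pi^{-1}(O_1)\to O_1$ is the bundle of lines in the pullback of $\R$. By the projective bundle theorem and Lemma \ref{lem:O1}, $H^*(Y_1)$ is free over $H^*(O_1)$ with basis $1,h,h^2$, and
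\begin{equation}\label{eq:h}
h^3+c_2h+c_3=0.
\end{equation}
The classes $1,h,h^2$ also split the direct image of $\C_{Y_1}$ on $O_1$. By proper base change, we obtain $j^*K\cong\C_{O_1}[-2]\oplus\C_{O_1}[-4]$, the two summands corresponding to $h$ and $h^2$.

Since $K=\tau_{\le10}K$, the adjunction map $K\to Rj_*j^*K$ factors through a map $u$ to
\[
\tau_{\le10}Rj_*j^*K=(\tau_{\le8}Rj_*\C_{O_1})[-2]\oplus(\tau_{\le6}Rj_*\C_{O_1})[-4].
\]
By \eqref{eq:IC1}, this is $\IC_1[-12]\oplus\IC_1[-14]$. The map $u$ is an isomorphism away from $0$.

At $0$, the stalk cohomology of the target is the part of $H^*(Y_1)/H^*(O_1)$ of degree at most $10$. It has the basis
\[
h,\quad h^2,\quad c_2h,\quad c_2h^2,\quad c_3h,\quad c_3h^2,\qquad\text{in degrees }2,\,4,\,6,\,8,\,8,\,10.
\]
By naturality of adjunction for the map $R\pi_*\C_Y\to K$, the map on stalks is induced by restriction from $Y$ to $Y_1$. Using \eqref{eq:h} and $c_2^2=c_2c_3=0$, we find that it is
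\begin{equation}\label{eq:u}
h\mapsto h,\quad h^2\mapsto h^2,\quad h^3\mapsto-c_2h,\quad h^4\mapsto-c_2h^2-c_3h,\quad h^5\mapsto-c_3h^2.
\end{equation}
This map is injective, and its cokernel is one-dimensional and lies in degree $8$. So the cone of $u$ is $\C_0[-8]$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
By Proposition \ref{prop:K}, the nonzero perverse cohomology of $K$ is $\C_0,\IC_1,\IC_1$, in degrees $9,12,14$. By \eqref{eq:K}, the nonzero perverse cohomology of $\C_{Z_2}$ is then given by
\[
\pH^{10}(\C_{Z_2})\cong\C_0,\qquad\pH^{13}(\C_{Z_2})\cong\IC_1,\qquad0\to\IC_1\to\pH^{15}(\C_{Z_2})\to\IC_2\to0.
\]
Since $\Sol$ reverses arrows, \eqref{eq:RH} turns this into the asserted description of $H^{10}_{Z_2}(S)$, $H^7_{Z_2}(S)$ and $H^5_{Z_2}(S)$. The sequence does not split, because $H^5_{Z_2}(S)$ has simple socle by Lemma \ref{lem:hull}.
\end{proof}

\subsection{Lyubeznik numbers}

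The Lyubeznik numbers of a cone $Z\subset X$ at the origin are defined by $H^r_{\{0\}}(H^{20-s}_Z(S))\cong E^{\oplus\lambda_{r,s}}$. In \cite{LP}, those of $Z_2$ are found using the character of $B_4$ and a computer calculation of a plethysm. They can also be read off from \eqref{eq:u}.

\begin{corollary}
The numbers $\lambda_{r,s}$ equal $1$ for the following pairs $(r,s)$, and vanish otherwise:
\begin{itemize}
\item[(1)] for $Z_1$: $(0,5)$, $(0,7)$, $(4,10)$, $(6,10)$, $(10,10)$;
\item[(2)] for $Z_2$: $(0,10)$, $(4,13)$, $(6,13)$, $(10,13)$, $(9,15)$, $(13,15)$, $(15,15)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Section \ref{subsec:perv}, $\lambda_{r,s}$ is the dimension of the stalk cohomology of $\pH^s(\C_Z)$ at $0$ in degree $-r$. For $\IC_1$, this cohomology is one-dimensional in each of the degrees $-10,-6,-4$. That settles every case except $\pH^{15}(\C_{Z_2})$.

The second component of $u$ identifies $\IC_1[-14]$ with the perverse truncation of $K$ to degrees at least $14$. So the connecting map $\IC_2\to\IC_1[1]$ of the extension $\pH^{15}(\C_{Z_2})$ is given on stalks by the coefficient of $h^2$ in \eqref{eq:u}. This sends $h^2,h^4,h^5$ to $1,-c_2,-c_3$. It is therefore surjective, with kernel spanned by $1,h,h^3$, which lie in degrees $-15,-13,-9$.
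\end{proof}

\begin{thebibliography}{CDOR}

\bibitem[ASS]{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras}, Vol. 1, Cambridge University Press, 2006.

\bibitem[BT]{BT} R. Bott and L. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem[Br]{Brylinski} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem[CDOR]{CDOR} Q. Chen, B. Dirks, S. Olano and D. Raychaudhury, \emph{Hodge theory of secant varieties}, arXiv:2602.04038.

\bibitem[GS]{GS} R. Garc\'ia L\'opez and C. Sabbah, \emph{Topological computation of local cohomology multiplicities}, Collect. Math. \textbf{49} (1998), 317--324.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

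\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Ig]{Igusa} J. Igusa, \emph{An introduction to the theory of local zeta functions}, American Mathematical Society and International Press, 2000.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Ki]{Kimura} T. Kimura, \emph{The $b$-functions and holonomy diagrams of irreducible regular prehomogeneous vector spaces}, Nagoya Math. J. \textbf{85} (1982), 1--80.

\bibitem[LP]{LP} A. C. L\H{o}rincz and M. Perlman, \emph{Equivariant $\D$-modules on alternating senary 3-tensors}, arXiv:1809.08955.

\bibitem[LRW]{LRW} A. C. L\H{o}rincz, C. Raicu and J. Weyman, \emph{Equivariant $\D$-modules on binary cubic forms}, Comm. Algebra \textbf{47} (2019), 2457--2487.

\bibitem[LWa]{LWa} A. C. L\H{o}rincz and U. Walther, \emph{On categories of equivariant $\D$-modules}, Adv. Math. \textbf{351} (2019), 429--478.

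\bibitem[LWe]{LWe} A. C. L\H{o}rincz and J. Weyman, \emph{Local cohomology on a subexceptional series of representations}, arXiv:1910.13820.

\bibitem[Na]{Nang} P. Nang, \emph{$\D$-modules on $G$-representations}, arXiv:1404.4212.

\bibitem[SK]{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem[Sw]{Switala} N. Switala, \emph{Lyubeznik numbers for nonsingular projective varieties}, Bull. Lond. Math. Soc. \textbf{47} (2015), 1--6.

\bibitem[Vi]{Vilonen} K. Vilonen, \emph{Perverse sheaves and finite-dimensional algebras}, Trans. Amer. Math. Soc. \textbf{341} (1994), 665--676.

\bibitem[We]{Weyman} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
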